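\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tp}{top}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Semi-inverted linear spaces by substitution]{Gr\"obner bases of semi-inverted linear spaces by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scholten and Vinzant proved that the circuit polynomials of a semi-inverted linear space are a universal Gr\"obner basis of its ideal, and that its generic initial forms define a semi-broken circuit complex. We give a short proof using only linear algebra and leading monomials. For a polynomial whose leading monomial is not divisible by that of any circuit polynomial, we write down a point of the variety, with rational functions as coordinates, at which the leading term cannot cancel. There is no induction and no computation of a dimension, degree or Hilbert series. The same argument recovers the universal Gr\"obner basis of Ardila and Boocher for the closure of a linear space in a product of projective lines.
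\end{abstract}

\maketitle

\section{Introduction}

In 2019, Scholten and Vinzant determined the Gr\"obner degenerations of the variety obtained from a linear space by inverting some of its coordinates \cite{SV}. When no coordinate is inverted, their theorem is the classical description of the initial ideals of a linear ideal \cite[Prop.~1.6]{Sturmfels}. When all are inverted, it is the theorem of Proudfoot and Speyer on the broken circuit complex \cite{PS}. The proofs known to us read off one inclusion between two ideals and obtain the other indirectly, from degrees or Hilbert series. Here we prove the second inclusion by a single substitution.

Fix a linear subspace $\cL\subseteq\C^n$ and a subset $I$ of $[n]=\{1,\dots,n\}$. The map $\inv_I$ replaces the coordinates indexed by $I$ with their reciprocals and leaves the others alone. It is defined wherever the coordinates in $I$ are nonzero. The \emph{semi-inverted linear space} $\inv_I(\cL)\subseteq\C^n$ is the Zariski closure of the image of $\cL$.

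Write $\C[\x]=\C[x_1,\dots,x_n]$, and $\x^S=\prod_{i\in S}x_i$ for $S\subseteq[n]$. A \emph{circuit} of the matroid $M(\cL)$ is a set $C\subseteq[n]$ that is minimal among the supports of nonzero linear forms vanishing on $\cL$. It determines such a form $\ell_C=\sum_{i\in C}a_ix_i$ up to scale, and with it the \emph{circuit polynomial}
\begin{equation}\label{eq:fC}
f_C \ = \ \x^{C\cap I}\sum_{i\in C}a_iz_i,
\qquad\text{where}\qquad
z_i=\begin{cases}1/x_i&\text{if } i\in I,\\ x_i&\text{if } i\notin I.\end{cases}
\end{equation}

\begin{thm}[{Scholten--Vinzant \cite[Theorem 1.1]{SV}}]\label{thm:main}
For every $\cL$ and $I$, the circuit polynomials $f_C$ are a universal Gr\"obner basis of the vanishing ideal $\I\subseteq\C[\x]$ of $\inv_I(\cL)$. If $w\in(\R_{\geq0})^n$ has distinct coordinates, then $\In_w(\I)$ equals the Stanley--Reisner ideal of the semi-broken circuit complex $\Delta_w(M(\cL),I)$.
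\end{thm}

The idea of the proof is as follows. Suppose that the leading monomial of $f$ is not divisible by the leading monomial of any $f_C$. We look for a point $p$ of $\inv_I(\cL)$, with rational functions as coordinates, such that each $p_j$ has leading monomial at most $x_j$, and exactly $x_j$ if $x_j$ occurs in the leading monomial of $f$. The leading term of $f$ then survives in $f(p)$, so $f\notin\I$. We find such a point in the form
\[
p \ = \ \inv_I\Bigl(\sum_e z_e\,v^e\Bigr),
\]
where each $v^e$ is a vector in $\cL$ with prescribed zeros. The only obstruction to choosing $v^e$ is a circuit, and the assumption on $f$ rules that circuit out.

Section~\ref{sec:background} fixes notation, proves two textbook facts, and discusses earlier proofs. Section~\ref{sec:complex} recalls the complex $\Delta_w(M(\cL),I)$ and identifies the leading terms of the circuit polynomials. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. In Section~\ref{sec:closure} we apply the same argument to the closure of $\cL$ in $(\PP^1)^n$.

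\section{Background}\label{sec:background}

\subsection{Leading monomials and Gr\"obner bases}\label{subsec:lm}

Let $\prec$ be a monomial order on a polynomial ring over $\C$. We compare two Laurent monomials by multiplying both by a monomial that clears their denominators. This gives a total order that is preserved by multiplication and reversed by inversion. The \textbf{leading monomial} $\lm(g)$ of a nonzero Laurent polynomial $g$ is the largest monomial occurring in it. Since $\lm$ is multiplicative, it extends to rational functions by $\lm(g/h)=\lm(g)/\lm(h)$. We put $\lm(0)=0$ and regard $0$ as smaller than every Laurent monomial.

If one summand in a finite sum of rational functions has a strictly larger leading monomial than all the others, then the sum is nonzero. Indeed, after clearing a common denominator, the leading term of that summand has nothing to cancel against.

A finite set $G$ of nonzero elements of an ideal $\I$ is a \textbf{Gr\"obner basis} for $\prec$ if, for each nonzero $f\in\I$, some $g\in G$ has $\lm(g)$ dividing $\lm(f)$. It is a \textbf{universal Gr\"obner basis} if this holds for all monomial orders. For $w\in(\R_{\geq0})^n$, give $x_i$ the weight $w_i$. We write $\In_w(f)$ for the sum of the terms of $f$ of largest weight, and $\In_w(\I)=\langle\In_w(f):f\in\I\rangle$. The following is standard \cite[Chapter~1]{Sturmfels}.

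\begin{lem}\label{lem:weights}
If $G$ is a universal Gr\"obner basis of $\I\subseteq\C[\x]$, then $\{\In_w(g):g\in G\}$ generates $\In_w(\I)$ for every $w\in(\R_{\geq0})^n$.
\end{lem}

\begin{proof}
Order monomials by weight, breaking ties lexicographically. The division algorithm writes any nonzero $f\in\I$ as $\sum_{g\in G}h_gg$ with $\lm(h_gg)\preceq\lm(f)$. No summand has larger weight than $f$, so $\In_w(f)$ is the sum of $\In_w(h_g)\In_w(g)$ over the summands of the same weight as $f$.
\end{proof}

\subsection{Matroids}

We need only one property of circuits.

\begin{lem}\label{lem:alternative}
Let $e\in[n]$ and $A\subseteq[n]\setminus\{e\}$. If no circuit $C$ satisfies $e\in C\subseteq A\cup\{e\}$, then some $v\in\cL$ has $v_e=1$ and $v_j=0$ for all $j\in A$.
\end{lem}

\begin{proof}
Regard the $x_j$ as linear forms on $\cL$. If there is no such $v$, then $x_e$ vanishes on the common kernel of $\{x_j:j\in A\}$, and so lies in their span. Choose a minimal $B\subseteq A$ such that $x_e$ lies in the span of $\{x_j:j\in B\}$. By minimality these forms are independent, and all occur in the expansion of $x_e$. Hence $B\cup\{e\}$ is a circuit.
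\end{proof}

\subsection{Earlier proofs}

For $I=[n]$, Terao computed the Hilbert series of $\C[\x]/\I$ \cite{Terao}. Proudfoot and Speyer obtained the Gr\"obner basis by showing that the degree of the variety and the number of facets of the broken circuit complex obey the same deletion-contraction recursion \cite{PS}. Scholten and Vinzant follow this plan for general $I$. Their proof combines a recursion for the complex, its purity, a degree inequality coming from a flat limit, and a comparison of equidimensional ideals \cite{SV}.

Theorem~\ref{thm:main} can also be deduced by dehomogenizing the universal Gr\"obner basis that Ardila and Boocher found for the closure of $\cL$ in $(\PP^1)^n$ \cite{AB}. They compute the multidegree of this closure and the primary decompositions of its initial ideals. Conca, De Negri and Gorla gave another proof through the theory of Cartwright--Sturmfels ideals \cite{CDG}.

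The shortest earlier route that we know is a criterion of Huang and Larson \cite{HL}, which recovers the Gr\"obner bases of \cite{PS} and \cite{AB} and applies equally to $\inv_I(\cL)$. Its hypotheses are easy to check here, and the work lies in the criterion itself. Duff, Kendrick and Thomas simplified its proof for irreducible varieties \cite[Section~3]{DKT}. That proof passes to the closure in $(\PP^1)^n$, matches the facets of a complex on $2n$ vertices with the bases of the algebraic matroid, writes the degree as a sum of multidegrees, and again ends by comparing equidimensional ideals. The criterion covers many varieties that our argument does not, but for linear spaces none of these steps is needed.

Our proof borrows two familiar ideas. Evaluating a polynomial at a point over a valued field and looking for a dominant term is the easy direction of the fundamental theorem of tropical geometry \cite[Chapter~3]{MS}. Building a point of a linear space from a flag, with coefficients of different orders of magnitude, underlies the description of the Bergman fan by flags of flats \cite{AK}. For $I=[n]$, such flags also appear in the iterated residues that separate no-broken-circuit fractions \cite{BV,Szenes}. We have not found in the literature the use of these ideas to verify the Gr\"obner basis property directly, as in Section~\ref{sec:proof}. That argument depends on none of the results quoted in this subsection.

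\section{The semi-broken circuit complex}\label{sec:complex}

Let $w\in(\R_{\geq0})^n$ have distinct coordinates, and order $[n]$ by increasing weight. Following \cite{SV}, the \textbf{$I$-broken circuit} of a circuit $C$ is
\[
b_I(C) \ = \ \begin{cases}
C\setminus\{\min C\}&\text{if } C\subseteq I,\\
(C\cap I)\cup\{\max(C\setminus I)\}&\text{otherwise.}
\end{cases}
\]
The faces of the \textbf{semi-broken circuit complex} $\Delta_w(M(\cL),I)$ are the subsets of $[n]$ containing no $b_I(C)$. Its \textbf{Stanley--Reisner ideal} is generated by the monomials $\x^S$ for which $S$ is not a face, and hence by the monomials $\x^{b_I(C)}$.

Given a monomial order and distinct Laurent monomials $z_1,\dots,z_n$, let $\tp(C)$ denote the element $e\in C$ for which $z_e$ is largest. For now the $z_i$ are those of \eqref{eq:fC}. We write $\triangle$ for symmetric difference.

\begin{prop}\label{prop:lead}
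Let $C$ be a circuit of $M(\cL)$.
\begin{itemize}
\item[(a)] For any monomial order, $\lm(f_C)=\x^{(C\cap I)\triangle\{\tp(C)\}}$.
\item[(b)] For $w$ as above, $\In_w(f_C)$ is a nonzero scalar multiple of $\x^{b_I(C)}$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:fC}, the monomials of $f_C$ are $\x^{C\cap I}z_e=\x^{(C\cap I)\triangle\{e\}}$ for $e\in C$. This gives (a). The weight of $z_e$ is $-w_e$ for $e\in I$ and $w_e$ for $e\notin I$. Over $e\in C$, it has a unique maximum, at $\min C$ if $C\subseteq I$ and at $\max(C\setminus I)$ otherwise. This gives (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first lemma constructs a point of $\cL$ with lower bounds on some coordinates and upper bounds on others. The second says when a substitution preserves a leading term. Both hold in any polynomial ring over $\C$ with a monomial order.

\begin{lem}\label{lem:point}
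Let $z_1,\dots,z_n$ be distinct Laurent monomials and let $P,U\subseteq[n]$. Suppose that no circuit $C$ has both $\tp(C)\in P$ and $C\setminus\{\tp(C)\}\subseteq U$. Then there are vectors $v^e\in\cL$ such that the coordinates of $q=\sum_{e\in P}z_ev^e$ satisfy
\[
\lm(q_j)\succeq z_j \ \text{ for } j\in P
\qquad\text{and}\qquad
\lm(q_j)\preceq z_j \ \text{ for } j\in U.
\]
\end{lem}

\begin{proof}
For $e\in P$, let $A_e=\{j\in U: z_j\prec z_e\}$. A circuit with $e\in C\subseteq A_e\cup\{e\}$ would have $\tp(C)=e$, contrary to the hypothesis. So Lemma~\ref{lem:alternative} gives $v^e\in\cL$ with $v^e_e=1$ and $v^e_j=0$ for all $j\in A_e$.

Since the $z_e$ are distinct monomials, the coefficient of $z_e$ in $q_j$ is $v^e_j$. If $j\in P$, then $z_j$ has coefficient $1$ in $q_j$. If $j\in U$, then every $z_e\succ z_j$ has coefficient $0$ in $q_j$.
\end{proof}

\begin{lem}\label{lem:sub}
Let $f$ be a nonzero polynomial in $x_1,\dots,x_m$, and let $p_1,\dots,p_m$ be rational functions in the same variables. Suppose that $\lm(p_j)\preceq x_j$ for all $j$, with equality whenever $x_j$ divides $\lm(f)$. Then $f(p_1,\dots,p_m)\neq0$.
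\end{lem}

\begin{proof}
Let $\x^\alpha=\lm(f)$. Then $\lm(p^\alpha)=\x^\alpha$, while every other monomial $\x^\beta$ of $f$ satisfies $\lm(p^\beta)\preceq\x^\beta\prec\x^\alpha$. So one summand of $f(p)$ has a strictly larger leading monomial than the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $v\in\cL$ and $\inv_I(v)$ is defined, then $f_C(\inv_I(v))=\ell_C(v)/\prod_{i\in C\cap I}v_i=0$. Thus every $f_C$ belongs to $\I$.

Fix a monomial order, and let $f$ be a nonzero polynomial such that no $\lm(f_C)$ divides $\lm(f)$. We must show that $f\notin\I$. Take the $z_i$ from \eqref{eq:fC} and put
\[
S=\{j: x_j\text{ divides }\lm(f)\},\qquad P=S\cup I,\qquad U=S\cup([n]\setminus I).
\]
Suppose that some circuit $C$ has $e=\tp(C)\in P$ and $C\setminus\{e\}\subseteq U$. Then $(C\cap I)\setminus\{e\}\subseteq U\cap I\subseteq S$, and if $e\notin I$ then $e\in P\setminus I\subseteq S$. Hence $(C\cap I)\triangle\{e\}\subseteq S$. By Proposition~\ref{prop:lead}(a), $\lm(f_C)$ divides $\lm(f)$, a contradiction.

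We may therefore take $q$ as in Lemma~\ref{lem:point}. For $j\in I\subseteq P$ we have $q_j\neq0$, so $p=\inv_I(q)$ is defined. Its coordinates satisfy
\begin{align*}
\lm(p_j)&=1/\lm(q_j)\preceq 1/z_j=x_j &&\text{for } j\in I, \text{ since } j\in P,\\
\lm(p_j)&=\lm(q_j)\preceq z_j=x_j &&\text{for } j\notin I, \text{ since } j\in U.
\end{align*}
Equality holds for $j\in S$, because then $j$ lies in both $P$ and $U$. By Lemma~\ref{lem:sub}, $f(p)$ is a nonzero rational function. Choose $\xi\in(\C^*)^n$ at which $f(p)$ and the $q_j$ with $j\in I$ are all nonzero. Then $q(\xi)$ is a vector in $\cL$ with $f(\inv_I(q(\xi)))\neq0$, so $f\notin\I$.

This proves that the $f_C$ are a universal Gr\"obner basis of $\I$. By Lemma~\ref{lem:weights} and Proposition~\ref{prop:lead}(b), for $w$ with distinct coordinates the ideal $\In_w(\I)$ is generated by the monomials $\x^{b_I(C)}$. It is therefore the Stanley--Reisner ideal of $\Delta_w(M(\cL),I)$.
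\end{proof}

\begin{rem}
Degenerate matroids need no separate treatment. For instance, if a coordinate $x_i$ with $i\in I$ vanishes on $\cL$, then $\inv_I(\cL)$ is empty, $f_{\{i\}}$ is a nonzero constant, and there is no polynomial $f$ to consider. The proof works unchanged over any infinite field.
\end{rem}

\begin{ex}
We run the construction on the main example of \cite{SV}. Let $I=\{1,2,3\}$, and let $\cL\subset\C^5$ be spanned by
\[
r_1=(1,0,0,1,1),\qquad r_2=(0,1,0,1,0),\qquad r_3=(0,0,1,0,1).
\]
The circuits are $124$, $135$ and $2345$. For a monomial order with $x_1\prec\dots\prec x_5$ we have $z_3\prec z_2\prec z_1\prec z_4\prec z_5$, and the circuit polynomials have leading monomials $x_1x_2x_4$, $x_1x_3x_5$ and $x_2x_3x_5$.

For $S=\{2,3,4\}$ we get $P=\{1,2,3,4\}$ and $U=\{2,3,4,5\}$. Then $A_3=\emptyset$, $A_2=\{3\}$ and $A_1=A_4=\{2,3\}$, so we may take $v^3=r_3$, $v^2=r_2$ and $v^1=v^4=r_1$. With $s=x_4+1/x_1$, the resulting point is
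\[
p \ = \ \Bigl(\frac1s,\ x_2,\ x_3,\ s+\frac1{x_2},\ s+\frac1{x_3}\Bigr).
\]
Its coordinates have leading monomials $1/x_4$, $x_2$, $x_3$, $x_4$, $x_4$. This one point shows that no monomial in $x_2,x_3,x_4$ is the leading monomial of an element of $\I$.

For $S=\{2,3,5\}$, on the other hand, we would need $v^5\in\cL$ with fifth coordinate $1$ and with zeros in positions $2,3,4$. The circuit $2345$ forbids this, and its leading monomial is $x_2x_3x_5$.
\end{ex}

\section{The closure in a product of lines}\label{sec:closure}

The proof of Theorem~\ref{thm:main} used Lemma~\ref{lem:point} only for pairs with $P\cup U=[n]$. Arbitrary pairs give the Gr\"obner basis of Ardila and Boocher.

Grade $\C[\x,\y]=\C[x_1,\dots,x_n,y_1,\dots,y_n]$ by $\mathbb{Z}^n$, giving both $x_j$ and $y_j$ the $j$th unit vector as degree. The ideal $\J$ of the closure of $\cL$ in $(\PP^1)^n$ is generated by the multihomogeneous polynomials $F$ with $F(v,\mathbf{1})=0$ for all $v\in\cL$. For each circuit $C$, it contains
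\[
F_C \ = \ \sum_{i\in C}a_i\,x_i\,\y^{C\setminus\{i\}} \ = \ \y^C\sum_{i\in C}a_i\frac{x_i}{y_i}.
\]

\begin{thm}[{Ardila--Boocher \cite[Theorem 1.3(b)]{AB}}]
The polynomials $F_C$ are a universal Gr\"obner basis of $\J$.
\end{thm}

\begin{proof}
Fix a monomial order and now put $z_j=x_j/y_j$. Then $\lm(F_C)=x_e\,\y^{C\setminus\{e\}}$ with $e=\tp(C)$. Let $F$ be a nonzero polynomial such that no $\lm(F_C)$ divides $\lm(F)$. We show that $F\notin\J$. Since $\J$ is multigraded, we may replace $F$ by the multihomogeneous component containing its leading term. The sets
\[
P=\{j: x_j\text{ divides }\lm(F)\}\qquad\text{and}\qquad U=\{j: y_j\text{ divides }\lm(F)\}
\]
satisfy the hypothesis of Lemma~\ref{lem:point}. With $q$ as in that lemma, substitute
\[
(x_j,y_j)\ \longmapsto\ \begin{cases}
(y_jq_j,\ y_j)&\text{if }\lm(q_j)\preceq z_j,\\
(x_j,\ x_j/q_j)&\text{if }\lm(q_j)\succ z_j.
\end{cases}
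\]
In the first case $\lm(y_jq_j)\preceq x_j$, with equality if $j\in P$. In the second case $\lm(x_j/q_j)\prec y_j$ and $j\notin U$. By Lemma~\ref{lem:sub}, the image of $F$ is nonzero. Each substituted pair is a multiple of $(q_j,1)$, so multihomogeneity gives $F(q,\mathbf{1})\neq0$. Evaluating at a point of $(\C^*)^{2n}$ where this Laurent polynomial is nonzero yields $v\in\cL$ with $F(v,\mathbf{1})\neq0$. Hence $F\notin\J$.
\end{proof}

\end{document}
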